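\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\var}{\mathsf{var}}
\DeclareMathOperator{\sk}{\mathsf{sk}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\PP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The Impossibility of Learning Erasing Pattern Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the identification of erasing pattern languages in the limit from positive data. The task is known to be impossible over alphabets with two, three or four letters, and the question has been open for all larger finite alphabets. We show that it is impossible over every finite alphabet with $k\geq 2$ letters, even for non-computable learners that offer any fixed number of guesses at a time and may be wrong on finitely many words. The proof passes a factor along a chain of variables that occur twice, a mechanism resembling one in the analysis of quadratic word equations. We also locate the boundary: patterns with at most $t$ distinct terminal letters can be learned if and only if $t\leq k-3$, and the number of occurrences per variable at which learning breaks down is $\Theta(k)$.
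\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{pattern} is a word made of \emph{terminals}, taken from an alphabet $\Sigma=\{\ta,\tb,\ldots\}$, and of \emph{variables}. Its \emph{erasing pattern language} $L(\alpha)$ consists of the words obtained by replacing each variable of the pattern $\alpha$, consistently, by a possibly empty word over $\Sigma$. For instance, the language of $x\ta xy\tb$ contains $\ta\tb\ta\ta\tb\tb$ (replace $x$ by $\ta\tb$ and erase $y$) and $\ta\tb$ (erase both variables). A class of languages is \emph{learnable}, in the sense of Gold~\cite{Gold}, if some algorithm, when shown the words of any language of the class one after another, eventually settles on a correct description of that language.

Pattern languages are among the central examples of inductive inference. Angluin~\cite{AngPat,AngInd} introduced them with the requirement that variables be replaced by non-empty words, and proved that the resulting class is learnable over every alphabet. The erasing variant, introduced by Shinohara in 1982~\cite{Shinohara}, turned out to be much harder. Shinohara showed how to learn regular patterns, in which no variable is repeated. Mitchell~\cite{Mitchell} extended this to patterns whose variables all occur equally often, and proved that the full class is learnable when $\Sigma$ is unary or infinite. The first negative result is due to Reidenbach~\cite{Rei06}: over a binary alphabet, even the languages of terminal-free patterns are not learnable.

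One might expect that additional letters could only make the task harder, but they also make the examples more informative. Indeed, Reidenbach proved that terminal-free patterns \emph{are} learnable as soon as $|\Sigma|\geq 3$~\cite{Rei08}. For the full class he obtained negative answers when $|\Sigma|=3$ and $|\Sigma|=4$, with a separate pattern for each of the two sizes, and left larger alphabets open~\cite{Rei04,Rei08}. Recent work still lists $2$, $3$ and $4$ as the sizes for which a negative answer is known~\cite{MZ}.

In this paper we settle all the remaining cases. Combined with Mitchell's results, the answer is that \emph{the erasing pattern languages over $\Sigma$ are learnable if and only if $\Sigma$ is unary or infinite}. We now describe the results in more detail, together with the origins of the methods.

\medskip
\noindent\textbf{Lower bounds.}
Our main result, Theorem~\ref{thm:main}, rules out learning over every finite alphabet with $k\geq2$ letters. It needs only patterns that omit two of the letters and in which each variable occurs at most $12k$ times. It also holds for a much more generous notion of success. The learner need not be computable, need not converge to a single hypothesis, may be wrong on finitely many words (cf.~\cite{CaseLynes}), and may offer a list of $d$ guesses at each step, for any fixed $d$ (cf.~\cite{CPT}). In particular, the erasing pattern languages are not a finite union of learnable classes.

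The main difficulty is to make arbitrarily many surplus letters useless to the learner. Terminals already serve this purpose in Reidenbach's patterns for one or two surplus letters. To handle any number of them, we use a construction that resembles an idea of Day, Manea and Nowotka~\cite{DMN}. They arrange the positions in a solution of a quadratic word equation into sequences, in which consecutive positions are linked by the two occurrences of a variable. A factor can then be cut out of all the variables along a stretch of such a sequence at once: the changes at neighbouring links compensate for each other, and only the two ends need an argument. In~\cite{DMN} this is used to shorten solutions. Our construction works in the other direction. We build a chain of twice-occurring variables around the copies of a pattern $\pi$, and \emph{insert} the image of $\pi$ into the variables along the chain, so that $\pi$ itself can be erased. The chain is one link too short for this to work in general, but every surplus letter provides a place where it may be broken (Lemmas~\ref{lem:erase} and~\ref{lem:rigid}). As a result, the language of the whole pattern records exactly the binary words of $L(\pi)$. This reduces the problem to two letters, where we use an iterated form of the argument from~\cite{Rei06}.

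\medskip
\noindent\textbf{Upper bounds.}
Omitting two letters is as far as a lower bound can go. We call a letter free for a variable if it is never the nearest terminal to the left or to the right of an occurrence of that variable. Theorem~\ref{thm:learn} shows that patterns with three free letters for each variable are learnable. The proof adapts Reidenbach's treatment of terminal-free patterns~\cite{Rei08}; the additional point is that the three letters may be chosen separately for each variable. It follows that patterns with at most $t$ distinct terminals are learnable exactly when $t\leq k-3$. It also follows that patterns with at most $m$ occurrences of each variable are learnable when $k\geq 2m+3$, so the bound $12k$ above is optimal up to a constant factor.

The proofs of two auxiliary lemmas, which follow known arguments, are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

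From now on $\Sigma$ is a finite alphabet with $k\geq 2$ letters, two of which are $\ta$ and $\tb$, and $X$ is a countably infinite set of variables. We write $\varepsilon$ for the empty word, $|w|$ for the length of $w$, and $|w|_c$ for the number of occurrences of the symbol $c$ in $w$. A \emph{factor} of a word is a contiguous part of it, and a \emph{cube} is a word of the form $w^3=www$.

A \emph{pattern} is a word $\alpha\in(\Sigma\cup X)^*$, and $\var(\alpha)$ is its set of variables. It is \emph{terminal-free} if $\alpha\in X^*$. A \emph{substitution} is a morphism $h:(\Sigma\cup X)^*\to\Sigma^*$ that fixes all terminals, and $L(\alpha)$ is the set of all words $h(\alpha)$. A \emph{variable morphism} is an endomorphism $\theta$ of $(\Sigma\cup X)^*$ that fixes all terminals and satisfies $\theta(X)\subseteq X^*$. If $\alpha=\theta(\gamma)$ for such a $\theta$, we call $\alpha$ an \emph{instance} of $\gamma$. In this case $L(\alpha)\subseteq L(\gamma)$.

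A \emph{text} for a non-empty language $L$ is an infinite sequence of words whose set of entries is $L$. A set of patterns is \emph{learnable} if there is a computable map from finite sequences of words to patterns such that, for each $\alpha$ in the set and each text for $L(\alpha)$, its values on the initial segments of the text are eventually equal to one fixed pattern with language $L(\alpha)$.

For the lower bound we use a weaker requirement. Two languages are \emph{almost equal} if their symmetric difference is finite. A \emph{$d$-list learner} is an arbitrary map $M$ from finite sequences of words to lists of $d$ languages. It \emph{weakly learns} $L$ if, for every text for $L$ and all but finitely many initial segments $\tau$ of that text, some language in $M(\tau)$ is almost equal to $L$. The languages of a learnable set of patterns are clearly weakly learned by a single $1$-list learner. We need the following form of the locking sequence lemma of Blum and Blum~\cite{Blum}. A sequence is \emph{over} $L$ if all its entries belong to $L$.

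\begin{lemma}\label{lem:lock}
Suppose that $M$ weakly learns $L$. Every finite sequence over $L$ has a finite extension $\tau$ over $L$ which is \emph{locking for $L$}: for every finite sequence $\tau'$ over $L$ that begins with $\tau$, some language in $M(\tau')$ is almost equal to $L$.
\end{lemma}

Each pattern has a unique factorisation $\alpha=\alpha_0t_1\alpha_1\cdots t_n\alpha_n$ with $t_i\in\Sigma$ and $\alpha_i\in X^*$. We call the $\alpha_i$ the \emph{gaps} of $\alpha$, and $\sk(\alpha)=t_1\cdots t_n$ its \emph{skeleton}. The skeleton is the unique shortest word of $L(\alpha)$. A letter $c\in\Sigma$ is \emph{free} for $x\in\var(\alpha)$ if, for every gap $\alpha_i$ containing $x$, we have $c\neq t_i$ (when $i\geq1$) and $c\neq t_{i+1}$ (when $i<n$). Let $\PP_r$ be the set of patterns in which every variable has at least $r$ free letters.

Finally, we need substitutions from whose result a pattern can be read back. Let $\alpha\in\PP_2$ and $N\geq1$. For each $x\in\var(\alpha)$ choose distinct letters $a_x,b_x$ that are free for $x$. Choose also integers $e(x,j)\geq4$, for $x\in\var(\alpha)$ and $1\leq j\leq N$, no two of which are equal. The $N$ words $a_xb_x^{e(x,j)}a_x$ are the \emph{segments} of $x$. A substitution $h$ is an \emph{$N$-coding} of $\alpha$ if, for some such choice, each $h(x)$ is the concatenation of the $N$ segments of $x$, possibly followed by one extra letter that is free for $x$. Substitutions of this kind go back to the characterisation of inclusion for terminal-free patterns~\cite{File,JSSY}; see~\cite{OU} for patterns that omit two letters.

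\begin{lemma}\label{lem:decode}
Let $h$ be an $N$-coding of $\alpha$. Let $\gamma$ be a pattern with $|\gamma|<N$ and $\sk(\gamma)=\sk(\alpha)$, and let $g$ be a substitution with $g(\gamma)=h(\alpha)$. Denote the gaps of the two patterns by $\alpha_i$ and $\gamma_i$.
\begin{enumerate}
\item For all $i$ we have $g(\gamma_i)=h(\alpha_i)$.
\item In each $h(\alpha_i)$, segments occur only at the places where the definition of $h$ puts them.
\item One can select a segment $\sigma_x$ of each $x\in\var(\alpha)$ so that the following variable morphism $\theta$ satisfies $\theta(\gamma)=\alpha$. For $v\in\var(\gamma)$, the word $\theta(v)$ is obtained by reading $g(v)$ from left to right and writing $x$ for each occurrence of a selected segment $\sigma_x$.
\end{enumerate}
\end{lemma}

Applying the lemma to any $(|\gamma|+1)$-coding of $\alpha$ gives the following.

\begin{corollary}\label{cor:instance}
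If $\alpha\in\PP_2$, $\sk(\alpha)=\sk(\gamma)$ and $L(\alpha)\subseteq L(\gamma)$, then $\alpha$ is an instance of $\gamma$.
\end{corollary}

\section{Lower bounds}\label{sec:lower}

This section is devoted to our main result. Let $\mathcal D$ be the set of patterns that contain neither $\ta$ nor $\tb$, and in which each variable occurs at most $12k$ times.

\begin{theorem}\label{thm:main}
For every $k\geq2$ and every $d\geq1$, no $d$-list learner weakly learns all the languages $L(\alpha)$ with $\alpha\in\mathcal D$. In particular, the erasing pattern languages are not learnable over any finite alphabet with at least two letters.
\end{theorem}

Write $\Sigma=\{\ta,\tb,\tc_1,\ldots,\tc_\ell\}$, where $\ell=k-2$. For a terminal-free pattern $\pi$, let
\[B(\pi)=L(\pi)\cap\{\ta,\tb\}^*\]
be its set of binary words, and note that $\varepsilon\in B(\pi)$. The proof has two parts. We first place $\pi$ in a frame whose language, when $\pi$ is a product of cubes, determines $B(\pi)$ and is determined by it. We then construct descending chains of languages $B(\pi)$ that a learner cannot tell apart.

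\begin{definition}\label{def:frame}
Let $\ell\geq1$. We reserve the \emph{auxiliary} variables $u_j,s_j$ for $1\leq j<\ell$, $p_j$ for $1\leq j\leq \ell$, and $z_j$ for $0\leq j<2\ell$. The symbols $s_0$ and $u_\ell$ stand for the empty word. For a pattern $\pi$ without auxiliary variables, define the \emph{blocks}
\begin{align*}
G_j[\pi]&:=\tc_j\;u_j\,\pi\,s_{j-1}\;p_j\,\tc_j\,p_j\,\tc_j &&(1\leq j\leq\ell),\\
H_j[\pi]&:=u_j\,\pi\,s_j &&(1\leq j<\ell),
\end{align*}
and the \emph{frame}
\[F[\pi]:=z_0\;G_1[\pi]\;z_1\;H_1[\pi]\;z_2\;G_2[\pi]\;\cdots\;H_{\ell-1}[\pi]\;z_{2\ell-2}\;G_\ell[\pi]\;z_{2\ell-1}.\]
For $\ell=0$ we let $F[\pi]:=\pi$. For $w\in\{\ta,\tb\}^*$, let $\langle w\rangle$ be the word obtained from $F[w]$ by erasing all auxiliary variables.
\end{definition}

All patterns placed in a frame are tacitly assumed to have no auxiliary variables. Hence
\begin{equation}\label{eq:union}
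L(F[\pi])=\bigcup_{w\in L(\pi)}L(F[w]).
\end{equation}
Each of the variables $u_j$ and $s_j$ occurs twice, and together they link the blocks into the chain
\[G_1\overset{u_1}{\longleftrightarrow}H_1\overset{s_1}{\longleftrightarrow}G_2\overset{u_2}{\longleftrightarrow}H_2\overset{s_2}{\longleftrightarrow}\cdots\overset{s_{\ell-1}}{\longleftrightarrow}G_\ell .\]
A link can take over the image of $\pi$ in both of the blocks it joins. As the number of blocks is odd, the links cannot serve all blocks in this way. However, once any single $G_j$ is taken care of by other means, the blocks on its left can be paired up by the variables $u_i$ and those on its right by the variables $s_i$.

\begin{example}
For $\Sigma=\{\ta,\tb,\tc,\td,\te\}$, the frame $F[\pi]$ is
\[z_0\;\;\tc u_1\pi p_1\tc p_1\tc\;\;z_1\;\;u_1\pi s_1\;\;z_2\;\;\td u_2\pi s_1p_2\td p_2\td\;\;z_3\;\;u_2\pi s_2\;\;z_4\;\;\te\pi s_2p_3\te p_3\te\;\;z_5 .\]
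Suppose that $\pi$ is replaced by $\td^3$ and all auxiliary variables are erased. The same word is obtained by erasing $\pi$, replacing $u_1$, $s_2$ and $z_3$ by $\td^3$, and erasing the other auxiliary variables.
\end{example}

The next lemma carries out this transfer for arbitrary substitutions.

\begin{lemma}\label{lem:erase}
If $w\in\Sigma^*$ has a factor $\tc_j\,t\,\tc_j\,t\,\tc_j$ with $1\leq j\leq\ell$ and $t\in\Sigma^*$, then $L(F[w])\subseteq L(F[\varepsilon])$.
\end{lemma}

\begin{proof}
Let $h$ be a substitution. We define $g$ by
\begin{align*}
g(u_i)&=h(u_i)\,w\quad(1\leq i<j), & g(u_j)&=g(s_{j-1})=\varepsilon,\\
g(s_i)&=w\,h(s_i)\quad(j\leq i<\ell), & g(p_j)&=t,
\end{align*}
and let $g$ agree with $h$ on the remaining variables $u_i$, $s_i$ and $p_i$. This respects the convention that $s_0$ and $u_\ell$ are empty. We compare $g(F[\varepsilon])$ and $h(F[w])$ block by block.
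\begin{itemize}
\item For $i\neq j$ we have $g(u_is_{i-1})=h(u_i)\,w\,h(s_{i-1})$, where $w$ is supplied by $u_i$ if $i<j$ and by $s_{i-1}$ if $i>j$. Thus $g(G_i[\varepsilon])=h(G_i[w])$.
\item The word $g(G_j[\varepsilon])=\tc_jt\tc_jt\tc_j$ is a factor of $w$, and hence of $h(G_j[w])$.
\item For $i\notin\{j-1,j\}$ we have $g(H_i[\varepsilon])=h(u_i)\,w\,h(s_i)=h(H_i[w])$.
\item If $j>1$, then $g(H_{j-1}[\varepsilon])=h(u_{j-1})\,w$ is a prefix of $h(H_{j-1}[w])$. If $j<\ell$, then $g(H_j[\varepsilon])=w\,h(s_j)$ is a suffix of $h(H_j[w])$.
\end{itemize}
So the images under $g$ of the blocks of $F[\varepsilon]$ occur in $h(F[w])$ in the right order and without overlaps. Each $z_i$ occurs only once in the frame, so we may define the words $g(z_i)$ to be the parts of $h(F[w])$ before, between and after these occurrences. Then $g(F[\varepsilon])=h(F[w])$.
\end{proof}

A binary word, on the other hand, gives the chain no place to break.

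\begin{lemma}\label{lem:rigid}
Let $\pi$ be terminal-free and let $w\in\{\ta,\tb\}^*$. Then $\langle w\rangle\in L(F[\pi])$ if and only if $w\in B(\pi)$.
\end{lemma}

\begin{proof}
The case $\ell=0$ is trivial, and the `if' direction follows from~\eqref{eq:union}. So let $\ell\geq1$ and suppose that
\[g(F[\pi])=\langle w\rangle=(\tc_1w\tc_1\tc_1)\,w\,(\tc_2w\tc_2\tc_2)\,w\cdots w\,(\tc_\ell w\tc_\ell\tc_\ell).\]
This word has exactly $3\ell$ occurrences of letters from $\{\tc_1,\ldots,\tc_\ell\}$, and so does the pattern $F[\pi]$. These occurrences must therefore correspond to each other in order. Comparing what lies between them, we get $g(p_j)=\varepsilon$ for all $j$, and
\[g(u_j\,\pi\,s_{j-1})=w\quad(1\leq j\leq\ell),\qquad g(z_{2j-1}\,u_j\,\pi\,s_j\,z_{2j})=w\quad(1\leq j<\ell).\]
We now follow the chain from its left end, where $g(s_0)=\varepsilon$. If $j<\ell$ and $g(s_{j-1})=\varepsilon$, then the first equality gives $g(u_j\pi)=w$, and comparing lengths in the second gives $g(s_j)=\varepsilon$. By induction $g(s_{\ell-1})=\varepsilon$. Since $u_\ell$ is empty, the first equality for $j=\ell$ reads $g(\pi)=w$.
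\end{proof}

\begin{proposition}\label{prop:binary}
If $\pi$ is a product of terminal-free cubes, then $L(F[\pi])=\bigcup_{w\in B(\pi)}L(F[w])$.
\end{proposition}

\begin{proof}
In view of~\eqref{eq:union}, and since $\varepsilon\in B(\pi)$, it is enough to show that $L(F[w])\subseteq L(F[\varepsilon])$ for every $w\in L(\pi)\setminus B(\pi)$. Such a word is a product of cubes and contains some letter $\tc_j$. It therefore has a factor $(v\tc_jv')^3$, which in turn has the factor $\tc_j(v'v)\tc_j(v'v)\tc_j$. Lemma~\ref{lem:erase} applies.
\end{proof}

We turn to the second part of the proof. Let $\kappa=x_1^3x_2^3x_3^3$. We call a terminal-free pattern \emph{deficient} if it can be written as $\xi^3\eta^3\zeta^3$ so that
\begin{itemize}
\item every variable occurs at most twice in $\xi\eta\zeta$,
\item every variable of $\xi$ occurs exactly twice in $\xi\eta\zeta$, and
\item each of $\eta$ and $\zeta$ contains a variable that occurs only once in $\xi\eta\zeta$.
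\end{itemize}
A deficient pattern is an instance of $\kappa$ in which the first cube has no variable of its own that occurs just once in $\xi$. No finite set of binary words reveals this. The following lemma is a version of Reidenbach's argument for $x_1^2x_2^2x_3^2$~\cite{Rei06}. We pair up positions in order to keep the number of occurrences of each variable bounded.

\begin{lemma}\label{lem:cover}
For every finite set $U\subseteq B(\kappa)$ there is a deficient pattern $\delta$ with $U\subseteq B(\delta)$.
\end{lemma}

\begin{proof}
Let $w\in U$, and write $w=w_1^3w_2^3w_3^3$. If $w_2w_3$ does not contain both $\ta$ and $\tb$, then $w_2^3w_3^3=(w_2w_3)^3$, and we replace $(w_1,w_2,w_3)$ by $(\varepsilon,w_1,w_2w_3)$. So we may assume that $w_1$ is empty or that $w_2w_3$ contains both letters.

For each of the two letters, group its positions in $w_1$ into disjoint pairs. If one position is left over, pair it with a position of the same letter in $w_2w_3$. Assign a new variable to each pair, and to each unpaired position of $w_2w_3$. Replacing every position by its variable turns $w_1,w_2,w_3$ into patterns $\xi_w,\eta_w,\zeta_w$. We use disjoint sets of variables for different words $w\in U$. With two further new variables $y$ and $y'$, put
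\[\xi=\prod_{w\in U}\xi_w,\qquad \eta=y\prod_{w\in U}\eta_w,\qquad \zeta=y'\prod_{w\in U}\zeta_w .\]
Then $\delta=\xi^3\eta^3\zeta^3$ is deficient. To obtain $w\in U$ from $\delta$, replace each variable introduced for $w$ by the letter it came from, and erase all other variables.
\end{proof}

To defeat a learner with $d$ guesses, we replace $d$ copies of $\kappa$ by deficient patterns, one at a time. Each replacement loses infinitely many words.

\begin{lemma}\label{lem:strict}
Let $\kappa_1,\ldots,\kappa_d$ be copies of $\kappa$ and let $\delta_1,\ldots,\delta_d$ be deficient patterns, all over pairwise disjoint sets of variables. For $0\leq i\leq d$ let
\[\pi_i=\delta_1\cdots\delta_i\,\kappa_{i+1}\cdots\kappa_d .\]
Then, for $1\leq i\leq d$, we have $B(\pi_i)\subseteq B(\pi_{i-1})$, and $B(\pi_{i-1})\setminus B(\pi_i)$ is infinite.
\end{lemma}

\begin{proof}
The inclusion holds because $\pi_i$ is an instance of $\pi_{i-1}$. Let $n=3d-i+1$, and let $\mu=y_1^3y_2^3\cdots y_n^3$ for distinct variables $y_1,\ldots,y_n$.

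\begin{claim}\label{cl:mu}
The pattern $\mu$ is an instance of $\pi_{i-1}$, but not of $\pi_i$.
\end{claim}

\begin{proof}[Proof (Claim~\ref{cl:mu})]
By the third condition in the definition, each deficient pattern can be mapped to a product of two arbitrary terminal-free cubes. Each $\kappa_j$ can be mapped to a product of three. As $2(i-1)+3(d-i+1)=n$, the first assertion follows.

Suppose that $\theta(\pi_i)=\mu$. The occurrences of each variable in $\mu$ are consecutive, so the only non-empty cubes among the factors of $\mu$ are $y_1^3,\ldots,y_n^3$. Hence exactly $n$ of the $3d$ cubes that make up $\pi_i$ have a non-empty image. Now let $j\leq i$ and $\delta_j=\xi^3\eta^3\zeta^3$. Every variable of $\xi$ occurs six times in $\pi_i$, while no variable occurs more than three times in $\mu$. Thus $\theta(\xi)=\varepsilon$. At most $3d-i<n$ cubes remain, which is a contradiction.
\end{proof}

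For each $N>|\pi_i|$, let $h_N$ be an $N$-coding of $\mu$ that uses only $\ta$ and $\tb$. By Claim~\ref{cl:mu}, $h_N(\mu)\in B(\pi_{i-1})$. By the same claim and Lemma~\ref{lem:decode}(3), $h_N(\mu)\notin B(\pi_i)$. Since $|h_N(\mu)|\geq N$, we obtain infinitely many words.
\end{proof}

It remains to combine the two parts. The use of nested languages against list learners parallels the characterisation of list identification in~\cite{CPT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the $d$-list learner $M$ weakly learns $L(\alpha)$ for every $\alpha\in\mathcal D$. We shall choose deficient patterns $\delta_1,\ldots,\delta_d$ one after another. Let $\pi_i$ be as in Lemma~\ref{lem:strict}, and let $L_i=L(F[\pi_i])$. Note that $L_i$ depends only on $\delta_1,\ldots,\delta_i$. Each variable occurs at most six times in $\pi_i$, the frame contains $\max(1,2k-5)$ copies of $\pi_i$, and auxiliary variables occur at most twice. Thus $F[\pi_i]\in\mathcal D$, and $M$ weakly learns $L_i$, whichever choices we make.

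By Lemma~\ref{lem:lock}, there is a sequence $\tau_0$ that is locking for $L_0$. Let $1\leq i\leq d$, and assume that $\delta_1,\ldots,\delta_{i-1}$ and a locking sequence $\tau_{i-1}$ for $L_{i-1}$ have been chosen. By Proposition~\ref{prop:binary}, there is a finite set
\[W\subseteq B(\pi_{i-1})=B(\delta_1)\cdots B(\delta_{i-1})\,B(\kappa_i)\cdots B(\kappa_d)\]
such that each entry of $\tau_{i-1}$ lies in $L(F[w])$ for some $w\in W$. Fix a factorisation of each $w\in W$ according to this product, and let $U\subseteq B(\kappa)$ be the set of the $i$-th factors. Lemma~\ref{lem:cover} provides a deficient pattern $\delta_i$ with $U\subseteq B(\delta_i)$, which we take over new variables. Then $W\subseteq B(\pi_i)$, so $\tau_{i-1}$ is a sequence over $L_i$. Using Lemma~\ref{lem:lock}, we extend it to a sequence $\tau_i$ that is locking for $L_i$.

By Lemma~\ref{lem:strict} and Proposition~\ref{prop:binary}, $L_0\supseteq L_1\supseteq\cdots\supseteq L_d$. By Lemma~\ref{lem:rigid}, the difference $L_{i-1}\setminus L_i$ contains $\langle w\rangle$ for each of the infinitely many words $w\in B(\pi_{i-1})\setminus B(\pi_i)$. As $w\mapsto\langle w\rangle$ is injective, no two of $L_0,\ldots,L_d$ are almost equal.

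For every $i$, the sequence $\tau_d$ begins with $\tau_i$ and is over $L_d\subseteq L_i$. Hence $M(\tau_d)$ contains a language almost equal to $L_i$, for each of the $d+1$ values of $i$. These languages are pairwise distinct, whereas $M(\tau_d)$ has only $d$ entries. This contradiction completes the proof.
\end{proof}

\section{A matching upper bound}\label{sec:upper}

In the patterns of $\mathcal D$, the two letters $\ta$ and $\tb$ are free for every variable. We now show that a third free letter changes the outcome, even when different variables have different free letters.

\begin{theorem}\label{thm:learn}
The set $\PP_3$ is learnable.
\end{theorem}

Following Angluin~\cite{AngInd}, we look for a finite subset of each language that is contained in no smaller language of the class. As in~\cite{Rei08}, two letters are used to encode the pattern, while the third marks one variable at a time.

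We call a pattern $\beta$ \emph{reduced} if every variable morphism $\theta$ with $\theta(\beta)=\beta$ is the identity on $\var(\beta)$. This property is decidable, because such a $\theta$ maps each variable of $\beta$ to a factor of $\beta$.

\begin{lemma}\label{lem:reduced}
For each $\alpha\in\PP_3$ there is a reduced $\beta\in\PP_3$ with $L(\beta)=L(\alpha)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a shortest pattern in $\PP_3$ with language $L(\alpha)$, and let $\theta(\beta)=\beta$. Suppose that $\theta$ erases some $y\in\var(\beta)$, and let $\beta'$ be obtained from $\beta$ by deleting all occurrences of $y$. Then $\theta(\beta')=\beta$, so $\beta$ and $\beta'$ are instances of each other and have the same language. The deletion does not affect the free letters of the other variables, so $\beta'\in\PP_3$. This contradicts the choice of $\beta$. Hence $\theta$ erases no variable of $\beta$. By comparing lengths, it maps each of them to a single variable, and $\theta(\beta)=\beta$ forces it to be the identity on $\var(\beta)$.
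\end{proof}

Let $\beta\in\PP_3$ be reduced, and let $x\in\var(\beta)$. Let $\beta^x$ be obtained from $\beta$ by replacing each occurrence of $x$ by $x'x''$, where $x'$ and $x''$ are new variables. These have the same free letters as $x$ had. Fix a letter $c_x$ that is free for $x$. Every variable of $\beta^x$ has two free letters other than $c_x$. We can therefore compute a $(|\beta|+1)$-coding $h_x$ of $\beta^x$ such that no segment contains $c_x$, the word $h_x(x')$ ends with the extra letter $c_x$, and no other image has an extra letter. We define
\[T_\beta:=\{\sk(\beta)\}\cup\{h_x(\beta^x)\mid x\in\var(\beta)\}.\]
This is a finite subset of $L(\beta)$, and it is computable from $\beta$.

\begin{proposition}\label{prop:telltale}
Let $\beta\in\PP_3$ be reduced and let $\alpha\in\PP_2$. If $T_\beta\subseteq L(\alpha)\subseteq L(\beta)$, then $L(\alpha)=L(\beta)$.
\end{proposition}

\begin{proof}
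The word $\sk(\beta)$ is the unique shortest word of $L(\beta)$ and belongs to $L(\alpha)$, so $\sk(\alpha)=\sk(\beta)$. By Corollary~\ref{cor:instance}, $\alpha=\varphi(\beta)$ for a variable morphism $\varphi$. We shall show that $\beta$ is also an instance of $\alpha$.

Fix $x\in\var(\beta)$ and write $c=c_x$. Choose a substitution $g$ with $g(\alpha)=h_x(\beta^x)$, and let $f=g\circ\varphi$, so that $f(\beta)=h_x(\beta^x)$.

\begin{claim}\label{cl:mark}
We have $|f(x)|_c=1$, and $|f(y)|_c=0$ for all $y\in\var(\beta)\setminus\{x\}$.
\end{claim}

\begin{proof}[Proof (Claim~\ref{cl:mark})]
Apply Lemma~\ref{lem:decode} to the equality $f(\beta)=h_x(\beta^x)$. We obtain selected segments and a variable morphism $\theta$ with $\theta(\beta)=\beta^x$. Let $\rho'$ map $x'$ to $x$ and erase $x''$, let $\rho''$ map $x''$ to $x$ and erase $x'$, and let both fix all other symbols. Then $\rho'\circ\theta$ and $\rho''\circ\theta$ both fix $\beta$, so both are the identity on $\var(\beta)$. It follows that $\theta(y)=y$ for all $y\in\var(\beta)\setminus\{x\}$, and that $\theta(x)\in\{x'x'',x''x'\}$. Comparing $\theta(\beta)$ with $\beta^x$ at the first occurrence of $x$ shows that $\theta(x)=x'x''$.

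Thus $f(x)$ contains an occurrence of $\sigma_{x'}$ and, further to the right, an occurrence of $\sigma_{x''}$. By Lemma~\ref{lem:decode}(1), $f(x)$ is a factor of the image under $h_x$ of a gap of $\beta^x$. By Lemma~\ref{lem:decode}(2), the first of the two occurrences lies in a copy of $h_x(x')$, and the second lies beyond the end of that copy. So $f(x)$ contains the last letter of the copy, which is $c$. Counting the occurrences of $c$ produced by variables on both sides of $f(\beta)=h_x(\beta^x)$ gives
\[\sum_{y\in\var(\beta)}|\beta|_y\,|f(y)|_c=|\beta|_x .\]
Together with $|f(x)|_c\geq1$, this proves the claim.
\end{proof}

Since $\varphi(x)$ is terminal-free, it contains a variable $v_x$ such that $c$ occurs in $g(v_x)$. By Claim~\ref{cl:mark}, $v_x$ occurs exactly once in $\varphi(x)$, and it does not occur in $\varphi(y)$ for any other $y\in\var(\beta)$. We find such a variable for each $x\in\var(\beta)$, and these variables are necessarily distinct. Let $\psi$ be the variable morphism that maps each $v_x$ to $x$ and erases all other variables. Then $\psi(\varphi(x))=x$ for all $x\in\var(\beta)$. Hence $\psi(\alpha)=\beta$ and $L(\beta)\subseteq L(\alpha)$.
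\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
We use the enumerative learner of~\cite{AngInd}. Let $\beta^{(1)},\beta^{(2)},\ldots$ be an effective enumeration of the reduced patterns in $\PP_3$. Given a sequence of $n$ words with set of entries $S$, the learner outputs $\beta^{(i)}$ for the least $i\leq n$ such that
\[T_{\beta^{(i)}}\subseteq S\subseteq L(\beta^{(i)}),\]
and it outputs $\beta^{(1)}$ if there is no such $i$. This is computable, as membership in a pattern language is decidable by exhaustive search.

Consider a text for $L=L(\alpha)$, where $\alpha\in\PP_3$. By Lemma~\ref{lem:reduced}, there is a least $j$ with $L(\beta^{(j)})=L$, and this index passes the test from some point on. Let $i<j$. If $L\not\subseteq L(\beta^{(i)})$, then $i$ fails the test from some point on. Otherwise $L\subsetneq L(\beta^{(i)})$, so $T_{\beta^{(i)}}\not\subseteq L$ by Proposition~\ref{prop:telltale}, and $i$ never passes the test. The learner therefore converges to $\beta^{(j)}$.
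\end{proof}

\section{Learnable patterns}\label{sec:classes}

Our two bounds together determine how far natural syntactic restrictions have to go before learning becomes possible.

\begin{theorem}\label{thm:classes}
Let $\Sigma$ have $k\geq2$ letters, and let $r,t,m\geq0$ be integers.
\begin{enumerate}
\item The set $\PP_r$ is learnable if and only if $r\geq3$.
\item The set of patterns with at most $t$ distinct terminal letters is learnable if and only if $t\leq k-3$.
\item The set of patterns in which each variable occurs at most $m$ times is learnable if $m\leq(k-3)/2$, and it is not learnable if $m\geq12k$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each of the negative cases the set contains $\mathcal D$, and Theorem~\ref{thm:main} applies. In each of the positive cases the set is contained in $\PP_3$, and Theorem~\ref{thm:learn} applies. For~(2), the containment holds because a letter that does not occur in a pattern is free for all its variables. For~(3), it holds because a variable with at most $m$ occurrences appears in at most $m$ gaps, and so has at least $k-2m\geq3$ free letters.
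\end{proof}

The case $t=0$ of~(2) is Reidenbach's dichotomy for terminal-free patterns~\cite{Rei06,Rei08}. Thus the jump he found between two and three letters is present over every larger finite alphabet as well, if one counts the letters that the pattern does not use. By~(3), quadratic patterns, in which each variable occurs at most twice, are learnable over all finite alphabets with at least seven letters, with no restriction on their terminals.

\section{Conclusions and Prospects}

We have shown that the erasing pattern languages cannot be learned from positive data over any finite alphabet with at least two letters, which completes their classification by alphabet size. The obstacle is a lack of information in the examples, and no amount of computing power removes it. The construction that makes the result independent of the alphabet is the frame of Definition~\ref{def:frame}. By Lemma~\ref{lem:rigid} and Proposition~\ref{prop:binary}, for products $\pi,\pi'$ of terminal-free cubes we have $L(F[\pi])\subseteq L(F[\pi'])$ if and only if $B(\pi)\subseteq B(\pi')$. It may therefore help to carry other phenomena from two letters to larger alphabets.

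Theorem~\ref{thm:classes}(3) fixes the critical number of occurrences per variable only up to a constant factor, and it would be good to know the exact value. Even for quadratic patterns, our results do not cover alphabets with two to six letters. Comparing two quadratic patterns over disjoint variables amounts to solving a quadratic word equation, so the finer analysis of sequences of positions in~\cite{DMN} seems a natural tool for these cases.

Finally, the learner of Section~\ref{sec:upper} works by enumeration. The sets $T_\beta$ can be chosen to have total length polynomial in $|\beta|$, and we leave open which subclasses of $\PP_3$ can also be learned efficiently.

\section*{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:lock}:}
\begin{proof}
Let $\tau_0$ be a finite sequence over $L$, and suppose that none of its finite extensions over $L$ is locking. Fix a text $w_1,w_2,\ldots$ for $L$. For $n\geq1$, the sequence obtained by appending $w_n$ to $\tau_{n-1}$ is not locking. It is therefore an initial segment of a finite sequence $\tau_n$ over $L$ such that no language in $M(\tau_n)$ is almost equal to $L$. The sequences $\tau_n$ are initial segments, of increasing length, of one infinite sequence. This sequence is over $L$ and contains every $w_n$, so it is a text for $L$. On this text $M$ fails infinitely often, which contradicts the assumption that $M$ weakly learns $L$.
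\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:decode}:}
\begin{proof}
(1) Let $t_1\cdots t_n$ be the common skeleton. Let $q_i$ and $q'_i$ be the positions of the word $h(\alpha)=g(\gamma)$ produced by the $i$-th terminal of $\alpha$ and of $\gamma$, respectively, and put $q_0=q'_0=0$. The coding $h$ maps each variable to a word over its free letters, so $t_{i+1}$ does not occur in $h(\alpha_i)$. Thus $q_{i+1}$ is the first position after $q_i$ that carries the letter $t_{i+1}$. If $q'_i\geq q_i$, then $q'_{i+1}$ is also a position after $q_i$ that carries this letter, so $q'_{i+1}\geq q_{i+1}$. By induction, $q'_i\geq q_i$ for all $i$. Since $t_i$ does not occur in $h(\alpha_i)$ either, the same argument from the right end gives $q'_i\leq q_i$. The terminals of the two patterns therefore produce the same positions, and so do the gaps.

(2) Call an occurrence of a segment in $h(\alpha_i)$ \emph{intended} if it is one of those given by the definition of $h$. The inner part $b_x^{e(x,j)}$ of an intended occurrence is a maximal run of equal letters, because $a_x\neq b_x$. At most three letters lie between two consecutive inner parts, and at most two lie before the first or after the last. Hence every other maximal run in $h(\alpha_i)$ has length at most three. Any occurrence of $a_xb_x^{e(x,j)}a_x$ contains a maximal run of length $e(x,j)\geq4$, which must then be the inner part of an intended occurrence. As the exponents are pairwise distinct, it is an intended occurrence of the same segment.

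(3) In $g(\gamma)$ there are fewer than $N$ boundaries between the images of consecutive symbols of $\gamma$. Intended occurrences of segments do not overlap, so each boundary lies strictly inside at most one of them. Each $x\in\var(\alpha)$ has $N$ distinct segments, so we can select one, $\sigma_x$, none of whose intended occurrences is cut by a boundary.

Now read $h(\alpha_i)$ from left to right, and write $x$ for each occurrence of a selected segment $\sigma_x$. By~(2), the result is $\alpha_i$. By~(1), the word being read is also $g(\gamma_i)$, and by the choice of the $\sigma_x$, each of these occurrences lies within the image of a single variable occurrence of $\gamma_i$. So the result is also $\theta(\gamma_i)$. Hence $\theta(\gamma_i)=\alpha_i$ for all $i$, and $\theta(\gamma)=\alpha$.
\end{proof}

\end{document}
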